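\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,bm,indentfirst,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\ox}{\overline{\mathbf{x}}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\cL}{\mathcal{L}_\delta}
\newcommand{\dist}{\operatorname{dist}}

\title{A SHORT PROOF OF SECOND-ORDER CONVERGENCE FOR A NONLOCAL
NEUMANN-TYPE BOUNDARY CONDITION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
You, Lu, Trask and Yu introduced a flux condition for 2D nonlocal diffusion with
horizon $\delta$, and showed that the resulting mixed boundary value problem
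approaches its local limit as $O(\delta^2)$ in the $L^\infty(\Omega)$ norm. We
give a short, self-contained proof of this theorem. One integration by parts
determines the sign and size of the boundary coefficients. It leads to a single
consistency formula, which we apply both to the local solution and to an
explicit barrier. The proof covers general radial kernels and inhomogeneous
fluxes, and it needs no geometric condition on the Neumann boundary beyond
convexity of the domain. Two examples show that the rate is sharp and that it
requires a smooth local solution and compatible Dirichlet data.
\end{abstract}

\section{Background}

Nonlocal models such as peridynamics \cite{Silling} replace derivatives by
integrals over a ball of radius $\delta$, the horizon. A basic test of such a
model, and of its discretization \cite{TianDu}, is whether the classical theory
is recovered as $\delta\to0$. The model problem of this paper is
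\begin{equation}\label{eq:L}
L_\delta u(\x):=-2\int_{B(\x,\delta)}J_\delta(|\y-\x|)\,(u(\y)-u(\x))\,d\y=f(\x),
\qquad \x\in\Omega\subset\R^2 .
\end{equation}
On smooth functions $L_\delta$ agrees with $-\Delta$ up to $O(\delta^2)$. Near a
Neumann boundary, however, part of the ball lies outside $\Omega$, and its
contribution has to be reconstructed from the prescribed flux.

Cort\'azar, Elgueta, Rossi and Wolanski \cite{CERW} proved uniform convergence
for a nonlocal heat equation with zero flux, and Tao, Tian and Du \cite{TTD}
obtained second order in one dimension. You, Lu, Trask and Yu \cite{YLTY}
reached second order on planar domains by adding a nonlocal diffusion along the
curves parallel to the boundary. Their main result \cite[Theorem~4.5]{YLTY} is
the estimate
\begin{equation}\label{eq:goal}
\sup_{\Omega}|u_\delta-u_0|\le C\delta^2
\end{equation}
for the mixed Dirichlet--Neumann problem, where $u_\delta$ and $u_0$ are the
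nonlocal and local solutions. The formulation was carried over to heat equations
and Robin conditions in \cite{YYK}. Second-order results for other boundary
treatments can be found in \cite{MS,ZMS,HST}.

The only proof of \eqref{eq:goal} known to us is the original one. The
difficulty is that the truncation error near the boundary is only $O(\delta)$.
In \cite{YLTY} this error is expanded with the help of osculating circles, a
barrier is estimated by reflecting and dissecting the truncated ball, and the
two bounds are compared as functions of the distance to the boundary. The
argument is carried out for a constant kernel and zero flux, under a condition
on the tangent lines at the ends of the Neumann boundary.

Our proof has three ingredients:
\begin{enumerate}
\item The moments of the kernel over the missing part of the ball are written as
integrals along $\partial\Omega$ against one nonnegative weight, of total mass
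$m_\delta(\x)$. The sign needed for the maximum principle can then be read off.
The cancellation needed for second order comes from computing one moment in two
ways.
\item Taylor's formula gives a truncation error $O(\delta^2(1+m_\delta))$ for
every smooth function.
\item The same formula shows that the operator applied to a fixed barrier is at
least $1+m_\delta$. The factor $1+m_\delta$ cancels, so its profile is never
needed.
\end{enumerate}

Several ideas are borrowed. The plan of combining a truncation estimate, a
barrier and a maximum principle is that of \cite{YLTY}. The use of a smooth
supersolution with positive normal derivative, together with inequality
\eqref{eq:mass} and its two-case proof, comes from \cite[Section~3]{CERW}.
Integration by parts against a primitive of the kernel is the basic device of
the point integral method \cite{LSS}. Dividing by a supersolution in
Lemma~\ref{lem:comp} is classical \cite{PW}. Our contribution is the moment
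computation in Lemma~\ref{lem:mom}, the weighted second-order formula it yields,
and the explicit barrier. No result of these papers is used without proof.

Section~\ref{sec:model} recalls the model and fixes the hypotheses.
Section~\ref{sec:cons} contains the moment and consistency estimates, and
Section~\ref{sec:rate} proves \eqref{eq:goal}. Section~\ref{sec:concl}
concludes. The appendix, which the proof does not use, gives the two examples.

\section{The Nonlocal Flux Condition and the Mixed Problem}\label{sec:model}

Let $\Omega\subset\R^2$ be a bounded convex $C^3$ domain, with exterior unit
normal $\n$, unit tangent $\p$ and curvature $\kappa\ge0$. Let
$\partial\Omega=\partial\Omega_D\cup\partial\Omega_N$, where both parts are
Borel sets and some point $\bxi\in\partial\Omega$ has positive distance from
$\partial\Omega_N$. This holds in particular for the two arcs considered in
\cite{YLTY}. The local solution $u_0$ satisfies
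\begin{equation}\label{eq:local}
-\Delta u_0=f\ \text{ in }\Omega,\qquad
\partial_\n u_0=g\ \text{ on }\partial\Omega_N,
\end{equation}
and takes prescribed values on $\partial\Omega_D$.

The kernels are $J_\delta(r)=\delta^{-4}J(r/\delta)$ and
$H_\delta(r)=\delta^{-3}H(r/\delta)$. Here $J,H\ge0$ are bounded Borel functions
vanishing for $r>1$, with $J>0$ on $[0,1)$ and
\[
\int_{\R^2}J(|\z|)|\z|^2d\z=2,\qquad \int_\R H(|l|)\,l^2dl=1 .
\]
Throughout, $\delta$ is sufficiently small. The threshold for $\delta$, the
positive constants $c,C$ and the constants in $O(\cdot)$ depend only on
$\Omega$, $\partial\Omega_N$, $J$ and $H$.

A point $\x\in\Omega$ with $s:=\dist(\x,\partial\Omega)<\delta$ has a unique
nearest boundary point $\ox=\x+s\,\n(\ox)$. Let $\Omega_{N\delta}$ and
$\Omega_{D\delta}$ consist of such points with $\ox\in\partial\Omega_N$ and
$\ox\in\partial\Omega_D$, respectively. Dirichlet data are given on the layer
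\[
\partial\Omega_{D\delta}:=\{\y\notin\Omega:\dist(\y,\Omega_{D\delta})\le\delta\}.
\]
Thus $B(\x,\delta)\subset\Omega\cup\partial\Omega_{D\delta}$ whenever
$\x\in\Omega\setminus\Omega_{N\delta}$.

For $\x\in\Omega_{N\delta}$ we write $\z=z_1\p(\ox)+z_2\n(\ox)$,
$\kappa=\kappa(\ox)$ and $J_\delta=J_\delta(|\z|)$. The missing part of the ball
is $E:=\{\z:|\z|<\delta,\ \x+\z\notin\Omega\}$, and the coefficients of the
model are
\begin{equation}\label{eq:coef}
m_\delta:=\int_EJ_\delta\,z_2\,d\z,\qquad
a_\delta:=\int_EJ_\delta\,(z_2^2-2sz_2)\,d\z,\qquad
M_\delta:=\int_EJ_\delta\,z_1^2\,d\z-a_\delta .
\end{equation}
Let $l\mapsto\x_l$ be the arclength parametrization of the curve parallel to
$\partial\Omega$ through $\x_0=\x$, in the direction $\p(\ox)$. The flux
condition of \cite{YLTY} is $L_{N\delta}u=f_\delta$ in $\Omega_{N\delta}$, where
\begin{align*}
L_{N\delta}u(\x)&:=-2\int_\Omega J_\delta(|\y-\x|)\,(u(\y)-u(\x))\,d\y
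   -M_\delta\,\Lambda_\delta u(\x),\\
\Lambda_\delta u(\x)&:=2\int_{-\delta}^{\delta}H_\delta(|l|)\,(u(\x_l)-u(\x))\,dl,\\
f_\delta(\x)&:=(1-a_\delta)f(\x)+(2m_\delta+\kappa M_\delta)\,g(\ox).
\end{align*}
On $\Omega\setminus\Omega_{N\delta}$ we put $m_\delta=a_\delta=M_\delta=0$ and
$f_\delta=f$. Let $\cL$ stand for $L_{N\delta}$ on $\Omega_{N\delta}$ and for
$L_\delta$ on the rest of $\Omega$. The nonlocal mixed problem is
\begin{equation}\label{eq:nonlocal}
\cL u_\delta=f_\delta\ \text{ in }\Omega,\qquad
u_\delta=u_D\ \text{ on }\partial\Omega_{D\delta}.
\end{equation}
Solutions are bounded Borel functions, and need not be continuous.

We write $C^4_b$ for the functions on $\R^2$ with bounded continuous derivatives
of orders $0$ to $4$, and $\|\cdot\|_{C^4}$ for the corresponding norm. By
Whitney's extension theorem, every function in $C^4(\overline\Omega)$ is the
restriction of one in $C^4_b$.

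\begin{rem}
Since $z_2^2-2sz_2=|(\x+\z-\ox)\cdot\n(\ox)|^2-|(\x-\ox)\cdot\n(\ox)|^2$, the
coefficients \eqref{eq:coef} are those of \cite{YLTY}. There the factor of $g$
is written $2m_\delta-\kappa M_\delta$, which matches ours if the curvature is
given the opposite sign. The theorem in \cite{YLTY} concerns $g=0$, where this
term is absent.
\end{rem}

\begin{rem}\label{rem:hyp}
The statement of \cite[Theorem~4.5]{YLTY} mentions only $f\in C(\overline\Omega)$.
Its proof also uses fourth-order Taylor expansions of $u_0$ across the boundary,
and the condition $u_\delta=u_0$ on $\partial\Omega_{D\delta}$, which is imposed
just before \cite[Lemma~4.3]{YLTY}. We make these two hypotheses explicit, and
relax the second. Proposition~\ref{prop:ex} shows that \eqref{eq:goal} is false
if either is simply dropped.
\end{rem}

\section{Boundary Moments and Consistency}\label{sec:cons}

We first bound the relevant moments of the kernel over $E$ in terms of
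$m_\delta$.

\begin{lem}\label{lem:mom}
For $\x\in\Omega_{N\delta}$ we have $m_\delta\ge0$ and
\begin{gather}
0\le M_\delta\le C\delta\,m_\delta,\label{eq:M}\\
\Big|\int_EJ_\delta\,z_1\,d\z\Big|+\Big|\int_EJ_\delta\,z_1z_2\,d\z\Big|
   \le C\delta^2m_\delta,\label{eq:odd}\\
\delta\int_EJ_\delta\,d\z\le Cm_\delta.\label{eq:mass}
\end{gather}
In particular, \eqref{eq:mass} gives $|a_\delta|\le C\delta\,m_\delta$.
\end{lem}

\begin{proof}
Near $\ox$ the boundary is a graph, so that
$E=\{|\z|<\delta,\ z_2\ge s-\gamma(z_1)\}$. The function $\gamma$ is convex and
bounded in $C^3$ uniformly in $\ox$, with $\gamma(0)=\gamma'(0)=0$ and
$\gamma''(0)=\kappa$. Hence, for $|t|\le\delta$,
\[
0\le\gamma(t)\le t\gamma'(t)\le C\delta^2,\qquad \gamma'(t)=\kappa t+O(\delta^2).
\]
Define
\[
K(\z):=\int_{|\z|}^\infty J_\delta(r)\,r\,dr,\qquad
\langle F\rangle:=\int_{-\delta}^{\delta}F(t)\,K(t,s-\gamma(t))\,dt .
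\]
The function $K$ is nonnegative and Lipschitz, it vanishes for $|\z|\ge\delta$,
and $\nabla K=-J_\delta\,\z$ almost everywhere. If $\X=(X_1,X_2)$ is a smooth
divergence-free field, then $J_\delta\,\z\cdot\X=-\operatorname{div}(K\X)$. On
the graph, the outer normal of $E$ times the length element is
$-(\gamma',1)\,dt$. The divergence theorem therefore gives
\begin{equation}\label{eq:div}
\int_EJ_\delta\;\z\cdot\X\,d\z=\langle\gamma'X_1+X_2\rangle,
\end{equation}
with $\X$ evaluated at $(t,s-\gamma(t))$ on the right.

The choices $\X=(0,1)$ and $\X=(z_1,2s-z_2)$ yield
\[
m_\delta=\langle1\rangle\ge0,\qquad M_\delta=\langle s+\gamma+t\gamma'\rangle,
\]
which proves \eqref{eq:M}. The choices $\X=(0,z_1)$ and $\X=(z_2,0)$ compute the
same moment in two ways:
\[
\langle t\rangle=\int_EJ_\delta\,z_1z_2\,d\z=\langle(s-\gamma)\gamma'\rangle
=O(\delta^2m_\delta).
\]
The choice $\X=(1,0)$ then gives
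\[
\int_EJ_\delta\,z_1\,d\z=\langle\gamma'\rangle
=\kappa\langle t\rangle+O(\delta^2m_\delta)=O(\delta^2m_\delta),
\]
and \eqref{eq:odd} follows.

If $s\ge\delta/2$, then $z_2\ge\delta/4$ on $E$, and \eqref{eq:mass} is
immediate. If $s<\delta/2$, then for $|t|\le\delta/4$ the point
$(t,s-\gamma(t))$ lies in the disc $|\z|\le3\delta/4$, where
$K\ge c\delta^{-2}$. So $m_\delta=\langle1\rangle\ge c/\delta$, while the left
side of \eqref{eq:mass} is at most $C/\delta$.
\end{proof}

The next formula holds without any boundary condition on $v$, which allows us to
use it twice. Its term containing $\ox$ is read as zero outside
$\Omega_{N\delta}$.

\begin{lem}\label{lem:cons}
For $v\in C^4_b$ and $\x\in\Omega$,
\begin{equation}\label{eq:cons}
\cL v(\x)=-(1-a_\delta)\Delta v(\x)+(2m_\delta+\kappa M_\delta)\,\partial_\n v(\ox)
+O\big(\delta^2(1+m_\delta)\|v\|_{C^4}\big).
\end{equation}
\end{lem}

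\begin{proof}
We may assume $\|v\|_{C^4}\le1$. Over the full ball the odd Taylor terms
integrate to zero, so $L_\delta v=-\Delta v+O(\delta^2)$. This settles the case
$\x\notin\Omega_{N\delta}$. For $\x\in\Omega_{N\delta}$,
\begin{equation}\label{eq:split}
\cL v=L_\delta v+2\int_EJ_\delta\,(v(\x+\z)-v(\x))\,d\z-M_\delta\Lambda_\delta v .
\end{equation}
Let $v_i$ and $v_{ij}$ be the derivatives of $v$ at $\x$ in the coordinates
$(z_1,z_2)$, and expand $v(\x+\z)$ to second order. The terms in $z_1$ and
$z_1z_2$ contribute $O(\delta^2m_\delta)$ by \eqref{eq:odd}. So does the
$O(\delta^3)$ remainder, by \eqref{eq:mass}. Since
$v_2=\partial_\n v(\ox)-sv_{22}+O(\delta^2)$, we get
\begin{align}
2\int_EJ_\delta\,(v(\x+\z)-v(\x))\,d\z
&=2m_\delta v_2+\int_EJ_\delta\,(v_{11}z_1^2+v_{22}z_2^2)\,d\z+O(\delta^2m_\delta)\notag\\
&=2m_\delta\,\partial_\n v(\ox)+a_\delta\Delta v+M_\delta v_{11}+O(\delta^2m_\delta).
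\label{eq:ext}
\end{align}

The parallel curve has velocity $\p$ and acceleration $-\kappa\n/(1-s\kappa)$,
both evaluated at the projection of $\x_l$. As $\p$, $\n$ and $\kappa$ are
Lipschitz on $\partial\Omega$, it follows that
$\frac{d^2}{dl^2}v(\x_l)=v_{11}-\kappa v_2+O(\delta)$ for $|l|\le\delta$. The
kernel $H_\delta(|l|)$ is even with second moment $1$, hence
\begin{equation}\label{eq:tan}
\Lambda_\delta v=v_{11}-\kappa\,\partial_\n v(\ox)+O(\delta).
\end{equation}
Insert \eqref{eq:ext} and \eqref{eq:tan} into \eqref{eq:split}. The terms
$M_\delta v_{11}$ cancel, and $M_\delta\,O(\delta)=O(\delta^2m_\delta)$ by
\eqref{eq:M}.
\end{proof}

\section{Second-Order Convergence in the $L^\infty(\Omega)$ Norm}\label{sec:rate}

By \eqref{eq:cons}, a strict supersolution of the local problem is also a
barrier for the nonlocal one. We write one down explicitly.

\begin{lem}\label{lem:bar}
There is $\psi\in C^4_b$, independent of $\delta$, such that $\psi\ge1$ and
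$\cL\psi\ge1+m_\delta$ in $\Omega$.
\end{lem}

\begin{proof}
We first find a function $h$, harmonic near $\overline\Omega$, with
$\partial_\n h\ge c$ on $\partial\Omega_N$. A logarithm with a pole inside
$\Omega$ has a positive normal derivative, and we imitate it by two poles
outside. Put $\bxi_t:=\bxi+t\,\n(\bxi)$ and $G_t(\x):=\log|\x-\bxi_t|$. For
small $\epsilon>0$ we have $B(\bxi_{-\epsilon},\epsilon)\subset\Omega$, so
convexity gives
\[
\partial_\n G_{-\epsilon}(\x)
=\frac{(\x-\bxi_{-\epsilon})\cdot\n(\x)}{|\x-\bxi_{-\epsilon}|^2}
\ge\frac{\epsilon}{(\operatorname{diam}\Omega)^2},\qquad\x\in\partial\Omega .
\]
Let $h:=3G_\epsilon-2G_{2\epsilon}$, whose poles lie outside $\overline\Omega$.
Because $\bxi$ has positive distance from $\partial\Omega_N$, Taylor expansion
in $t$ gives $\partial_\n h=\partial_\n G_{-\epsilon}+O(\epsilon^2)$ uniformly
on $\partial\Omega_N$. Fixing $\epsilon$ small enough, we obtain the required
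$h$.

For a large constant $A$, the function $Ah-|\x|^2$ has normal derivative at
least $1$ on $\partial\Omega_N$. Cut it off outside a neighborhood of
$\overline\Omega$ and add a constant to obtain $\psi\in C_b^4$ with $\psi\ge1$.
As $-\Delta\psi=4$ in $\Omega$, Lemmas~\ref{lem:mom} and~\ref{lem:cons} give
\[
\cL\psi\ge4+2m_\delta-C\delta(1+m_\delta)\ge1+m_\delta .\qedhere
\]
\end{proof}

Since $M_\delta\ge0$, the operator has the form
\begin{equation}\label{eq:nu}
\cL w(\x)=\int(w(\x)-w(\y))\,\nu_\x(d\y),
\end{equation}
where the $\nu_\x$ are nonnegative measures on
$\Omega\cup\partial\Omega_{D\delta}$ with masses bounded by some
$\lambda=\lambda(\delta)<\infty$. Together with the barrier, this gives a
maximum principle.

\begin{lem}\label{lem:comp}
Let $w$ be a bounded Borel function with $\cL w\le0$ in $\Omega$ and $w\le0$ on
$\partial\Omega_{D\delta}$. Then $w\le0$ in $\Omega$.
\end{lem}

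\begin{proof}
Suppose that $\theta:=\sup_\Omega w/\psi>0$. Then $v:=\theta\psi-w$ is
nonnegative on $\Omega\cup\partial\Omega_{D\delta}$, and $\inf_\Omega v=0$. But
Lemma~\ref{lem:bar} and \eqref{eq:nu} give $\theta\le\cL v\le\lambda v$ in
$\Omega$, a contradiction.
\end{proof}

We can now prove the convergence theorem.

\begin{thm}\label{thm:main}
Let $u_0\in C^4_b$ satisfy \eqref{eq:local}, and let $u_\delta$ solve
\eqref{eq:nonlocal}. For all sufficiently small $\delta$,
\begin{equation}\label{eq:main}
\sup_\Omega|u_\delta-u_0|\le C\delta^2\|u_0\|_{C^4}
+\sup_{\partial\Omega_{D\delta}}|u_D-u_0| .
\end{equation}
In particular, \eqref{eq:goal} holds when $u_D=u_0$ on
$\partial\Omega_{D\delta}$, and more generally when $u_D=u_0+O(\delta^2)$ there.
\end{thm}

\begin{proof}
For $v=u_0$, the first two terms on the right of \eqref{eq:cons} add up to
$f_\delta$. Hence, with $b:=C\delta^2\|u_0\|_{C^4}$,
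\[
|\cL(u_\delta-u_0)|\le b\,(1+m_\delta)\le b\,\cL\psi\quad\text{in }\Omega .
\]
Let $\eta$ be the last term in \eqref{eq:main}. Since $\cL$ annihilates
constants, Lemma~\ref{lem:comp} applies to $w=\pm(u_\delta-u_0)-b\psi-\eta$.
Thus $|u_\delta-u_0|\le b\sup\psi+\eta$.
\end{proof}

\begin{rem}
Problem \eqref{eq:nonlocal} has exactly one solution for bounded Borel data.
Uniqueness follows from Lemma~\ref{lem:comp}. For existence, take
$R\ge\sup|f_\delta|+\sup|u_D|$, and let $W_\pm$ equal $\pm R\psi$ in $\Omega$
and $u_D$ on the layer. Then $\cL W_-\le f_\delta\le\cL W_+$. By \eqref{eq:nu},
the map that replaces $w$ by $w+\lambda^{-1}(f_\delta-\cL w)$ in $\Omega$
preserves order. Its iterates starting from $W_-$ therefore increase and stay
below $W_+$. Their limit is a solution, by dominated convergence.
\end{rem}

\begin{rem}
Under the tangent line condition of \cite{YLTY}, there is a vector $\mathbf{e}$
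with $\mathbf{e}\cdot\n\ge c$ on $\partial\Omega_N$. One can then take
$h(\x)=\mathbf{e}\cdot\x$ in Lemma~\ref{lem:bar}, and the barrier is a quadratic
polynomial. The logarithms serve only to remove that condition.
\end{rem}

\section{Conclusion and Future Work}\label{sec:concl}

We have derived the second-order estimate of You, Lu, Trask and Yu from the
identity \eqref{eq:div}, Taylor's formula and a comparison argument. The proof
applies to general kernels and fluxes, and to any convex $C^3$ domain whose
Dirichlet boundary contains an arc. Convexity enters through the sign of
$M_\delta$ and through the barrier. We have not treated nonconvex domains,
corners, or the separate $L^2$ theory of \cite{YLTY} for the pure Neumann
problem. It would also be interesting to know whether $C^4$ can be lowered to
$C^{2,1}$ in Theorem~\ref{thm:main}. By the example below, no class
$C^{2,\alpha}$ with $\alpha<1$ suffices.

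\section{Appendix}

\subsection{Sharpness of the rate and role of the hypotheses}

Here we justify Remark~\ref{rem:hyp}. Let $\Omega$ be the unit disc, with
$\partial\Omega_N$ and $\partial\Omega_D$ complementary arcs. Write $\varphi$
for the polar angle and $s=1-|\x|$. Let $\chi\ge0$ be smooth and not identically
zero, and let $\omega\ge0$ be a smooth cutoff that equals $1$ near $0$ and
vanishes for $s\ge1/2$. We consider
\[
u_0=\chi(\varphi)\,\omega(s)\,s^\beta,\qquad f=-\Delta u_0,\qquad g=0,\qquad u_D=0 .
\]
In both cases below $f\in C(\overline\Omega)$, and $u_0$ is a classical solution
of \eqref{eq:local} that vanishes on $\partial\Omega_D$. Constants may now
depend on the example.

\begin{prop}\label{prop:ex}
For sufficiently small $\delta$ the following hold.
\begin{enumerate}
\item[(i)] If $\beta=1$ and $\chi$ is supported in the interior of
$\partial\Omega_D$, then $\sup_\Omega|u_\delta-u_0|\ge c\delta$.
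\item[(ii)] If $\beta=2+\alpha$ with $0<\alpha\le1$, and $\chi$ is supported in
the interior of $\partial\Omega_N$, then
$\sup_\Omega|u_\delta-u_0|\ge c\delta^{1+\alpha}$.
\end{enumerate}
\end{prop}

In (i) the solution is smooth but the layer data are incompatible with it. This
kind of loss is well known, see the discussion in \cite{HST}. In (ii) the data
are compatible, since $u_0$ vanishes near $\partial\Omega_D$. For $\alpha<1$ the
estimate \eqref{eq:goal} then fails for lack of regularity. For $\alpha=1$ the
solution is smooth, so the order in Theorem~\ref{thm:main} is sharp.

\begin{proof}
(i) Extend $u_0$ by zero, choose $\bxi\in\partial\Omega$ at which $\chi>0$, and
let $\x=(1-\delta^2)\bxi$. Then $u_0\ge0$ everywhere, $u_0(\x)\le C\delta^2$,
and $u_0\ge c\delta$ on $B(\x-\delta\bxi/2,\delta/4)$. Hence
$-L_\delta u_0(\x)\ge c/\delta$. On the other hand,
\[
|f(\x)-L_\delta u_0(\x)|=|L_\delta(u_\delta-u_0)(\x)|
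\le C\delta^{-2}\sup_\Omega|u_\delta-u_0| .
\]
Since $f$ is bounded, the claim follows.

(ii) Choose $\zeta\in C_c^\infty(\R^2)$ equal to $1$ near the support of $u_0$
and to $0$ near $\partial\Omega_D$. Let $\cL'$ be the operator obtained when the
whole circle is Neumann boundary. Its coefficient $M_\delta$ depends only on
$s$, and its parallel curves are circles, so $\cL'$ is symmetric in
$L^2(\Omega)$. Outside $\Omega_{D\delta}$ we have $\cL=\cL'$, while $\zeta$,
$\cL\zeta$ and $\cL'\zeta$ all vanish on $\Omega_{D\delta}$. Moreover
$\int_\Omega f\,d\x=0$, and $\cL\zeta=0$ on the support of $u_0$. Therefore
\[
-\int_\Omega a_\delta f\,d\x=\int_\Omega\zeta f_\delta\,d\x
=\int_\Omega\zeta\,\cL u_\delta\,d\x=\int_\Omega(u_\delta-u_0)\,\cL\zeta\,d\x .
\]
Lemmas~\ref{lem:mom} and~\ref{lem:cons} give $|\cL\zeta|\le C(1+m_\delta)$.
Since $m_\delta\le C/\delta$ and $|\Omega_{N\delta}|\le C\delta$, the last
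integral is at most $C\sup_\Omega|u_\delta-u_0|$ in absolute value.

It remains to evaluate the left side. The set $E$ differs from the cap
$\{|\z|<\delta,\ z_2>s\}$ by a set of area $O(\delta^3)$. Hence, in
$\Omega_{N\delta}$,
\[
a_\delta=\int_{z_2>s}J_\delta\,(z_2^2-2sz_2)\,d\z+O(\delta),\qquad
f=-(1+\alpha)(2+\alpha)\,\chi\,s^\alpha+O(\delta^{1+\alpha}),
\]
and $d\x=(1+O(\delta))\,ds\,d\varphi$. Using Fubini's theorem and
\[
\int_0^{z_2}(z_2^2-2sz_2)\,s^\alpha ds
=-\frac{\alpha\,z_2^{3+\alpha}}{(1+\alpha)(2+\alpha)},
\]
we find
\[
\int_\Omega a_\delta f\,d\x
=\alpha\,\delta^{1+\alpha}\int\chi\,d\varphi\int_{z_2>0}J(|\z|)\,z_2^{3+\alpha}\,d\z
+O(\delta^{2+\alpha})\ge c\delta^{1+\alpha}.\qedhere
\]
\end{proof}

\end{document}
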